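\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rquot}{\mathbin{\mkern-6mu\fatslash}}
\newcommand{\git}{/\!\!/}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}\newcommand{\fp}{\mathfrak p}
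\newcommand{\fu}{\mathfrak u}\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Maps}{Maps}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}

\title{The Regular Quotient for Symmetric Pairs and Affine Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
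We give a closed formula for the regular quotient of an arbitrary symmetric pair in terms of its restricted roots. We then describe, in all codimensions, the regular quotient of the cotangent bundle of every smooth affine complex spherical variety, in terms of its colors and spherical roots. Along the way we show that the regular centralizers of these varieties are smooth. We close with consequences for relative Hitchin fibrations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$, and let $\cL$ be a line bundle on a smooth projective curve $C$. An affine homogeneous space $X=G/H$ has a stack of relative Higgs bundles and a Hitchin fibration
\[
h\colon \mathcal M=\Maps(C,[\fh^\perp_\cL/H])\to \cA=\Maps(C,\fc_\cL),\qquad \fc=\fh^\perp\git H .
\]
When $X$ is a group, this is the fibration of Hitchin \cite{Hit}. Its study in \cite{DG,Ngo} rests on the fact that each fiber of $\fg\to\fg\git G$ contains exactly one regular orbit, that is, one orbit of maximal dimension. For other $X$ a fiber can contain several regular orbits, or none. The space of regular orbits is the \emph{regular quotient} $(\fh^\perp)^\reg\rquot H$. It appears for symmetric pairs in work of Garc\'ia-Prada and Pe\'on-Nieto \cite{GPPN}, and in general in unpublished work of Morrissey and Ng\^o. On the regular locus, $h$ factors through the space $\cA^\reg$ of maps to the twisted regular quotient.

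For a symmetric pair $(G,\theta,H)$ one uses the $(-1)$-eigenspace $\fp$ of $\theta$ in place of $\fh^\perp$. The regular nilpotent orbits were counted by Sekiguchi \cite{Sek} and Levy \cite{Levy}, following Kostant and Rallis \cite{KR}. The main theorem of Hameister and Morrissey \cite[Theorem 1.2]{HM} says that, for $G$ simple, $\fp^\reg\rquot H$ consists of two copies of $\fc$ glued away from a closed subset. That subset is found by an induction over Levi subgroups, using the table of nilpotent orbits and a computation of component groups. The split pair of type $D_{2n}$ is an exception with four sheets, and general $G$ is handled by a further reduction. This description is an input to the recent papers \cite{Fr,HL}.

Our first result replaces the procedure by one formula. Let $A$ be a maximal $\theta$-split torus, with Lie algebra $\fa$, and let $\Delta_1$ be the set of simple restricted roots of multiplicity one. For $E\subset\Delta_1$ put $\alpha_E=\sum_{\alpha\in E}\alpha$, and let $Z_E\subset\fc$ be the image of the subspace of $\fa$ on which all $\alpha\in E$ vanish. The set
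\[
\cE=\{E\subset\Delta_1 : \alpha_E\text{ is trivial on }A\cap H\}
\]
is a group under symmetric difference. Take a copy of $\fc$ for each $\gamma\in\Gamma=\Hom(\cE,\pm1)$, and glue the copies $\gamma$ and $\gamma'$ along
\begin{equation}\label{eq:glue}
\fc\setminus\bigcup_{\gamma(E)\neq\gamma'(E)}Z_E .
\end{equation}
The result is an \'etale group scheme over $\fc$, which we call $\fc_\cE$.

\begin{thm}[See Theorem \ref{thm:sym}]\label{thm:A}
For every symmetric pair satisfying the standard hypotheses on the characteristic, $\fp^\reg\rquot H\simeq\fc_\cE$.
\end{thm}

Much less is known beyond symmetric pairs. Hameister, Luo and Morrissey \cite[\S1.2]{HLM} consider tempered affine homogeneous spherical varieties without roots of type $N$. They assume that the regular centralizers are flat, and conjecture that away from codimension two the regular quotient is $\fc$ doubled along a divisor. They treat several examples, and report related work of Ben-Zvi, Sakellaridis and Venkatesh on this divisor in the strongly tempered case.

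Our main result needs none of these hypotheses and holds in all codimensions. Let $X$ be a smooth affine spherical variety over $\C$, with weight lattice $\Lambda$ and little Weyl group $W$. Put $\fa=\Lambda\otimes\C$, and let $\pi\colon\fa\to\fc=\fa/W=T^*X\git G$ be the quotient map. We use three objects, defined precisely in Section \ref{sec:data}.
\begin{itemize}
\item The colors of type $T$ and the $G$-stable divisors give a finite $W$-set $\Theta=-\Theta$ of linear forms. Let $\Theta_x$ consist of those vanishing at $x\in\fa$. The \emph{sheaf of polarizations} $\Pol$ has as its stalk at $\pi(x)$ the set of $W_x$-stable subsets $\Theta_x^+$ with $\Theta_x=\Theta_x^+\sqcup-\Theta_x^+$.
\item The sets $E$ of roots of type $N$ with $\alpha_E\in\Lambda$ form a group $\cE$, and \eqref{eq:glue} again defines $\fc_\cE$.
\item An open set $\fc^\natural\subset\fc$ is defined by the minors of an explicit matrix. For tempered $X$ it is the locus where $\fc\to\fg\git G$ is unramified.
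\end{itemize}

\begin{thm}[See Proposition \ref{prop:smooth} and Theorem \ref{thm:main}]\label{thm:B}
Let $X$ be any smooth affine spherical $G$-variety over $\C$.
\begin{enumerate}
\item The regular centralizer group scheme of $T^*X$ is smooth. The regular quotient $\cR_X=(T^*X)^\reg\rquot G$ is an algebraic space, \'etale over $\fc$.
\item The space $\cR_X$ lies over $\fc^\natural$, and is a torsor under $\fc_\cE$ over $\Pol|_{\fc^\natural}$. In particular, if $X$ has no roots of type $N$, then $\cR_X\simeq\Pol|_{\fc^\natural}$.
\item There is a regular orbit over $c=\pi(x)$ if and only if $c\in\fc^\natural$ and no $v\in\Theta_x$ is $W_x$-conjugate to $-v$. In that case the number of regular orbits over $c$ is
\[
2^{\#(\Theta_x/W_x)/2}\cdot\#\{E\in\cE: c\in Z_E\}.
\]
\end{enumerate}
\end{thm}

For $X=G/H$ we have $\cR_X=(\fh^\perp)^\reg\rquot H$. Part (1) proves the flatness assumption of \cite{HLM}. Their two-sheet conjecture holds \'etale locally on $\fc^\natural$, and both qualifications are needed: for the triple product, $\cR_X$ is not a scheme, and for $\SL_3/\SL_2$ its image misses a divisor (Section \ref{sec:examples}). We do not compute the class of the torsor in (2) when $\cE\neq0$, outside the symmetric case.

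Several of our tools come from earlier work. Theorem \ref{thm:A} uses the Jacobi elements of the Toda lattice \cite{Kos}. For Theorem \ref{thm:B} we use the real form of $T^*X$ from \cite{Kn11}, and the group scheme of Knop \cite{Kn96}, which also underlies \cite{DG,Ngo} and \cite[\S4]{HM}. The passage to a sheet of $\fg$ follows \cite{Bor}; centralizers on sheets and their abelianization are studied in \cite{Fr}. The role of polarizations is reminiscent of Teleman's construction of Coulomb branches \cite{Tel}. We use the list of spherical roots, but no classification of affine spherical varieties.

\section{Background on Symmetric Pairs and Spherical Varieties}

Subscripts denote stabilizers, and adjoint actions are written multiplicatively.

\subsection{Symmetric Pairs}\label{sec:sym-bg}
As in \cite{HM}, we assume the \emph{standard hypotheses}: the characteristic is zero, or odd and good for $G$; the Lie algebra $\fg$ has a nondegenerate invariant symmetric form; and $G$ has a separable finite cover with simply connected derived group. These pass to Levi subgroups.

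Let $\theta$ be an involution of $G$, and put $K=(G^\theta)^\circ$ and $N=N_G(K)$. A symmetric pair is given by a smooth subgroup $K\subset H\subset N$. Let $A$ be a maximal $\theta$-split torus, $L=C_G(A)$ and $L_K=(L^\theta)^\circ$. Choose simple restricted roots $\Delta\subset X^*(A)$, and let $P=LU$ be the corresponding parabolic. Put $\fg_\Delta=\bigoplus_{\alpha\in\Delta}\fg_\alpha$ and $\Delta_1=\{\alpha\in\Delta:\dim\fg_\alpha=1\}$. Let $W$ be the little Weyl group and $\chi\colon\fp\to\fc$ the quotient map.

\begin{prop}\label{prop:facts}
\begin{enumerate}[(a)]
\item We have $L=L_KA$ and $N=KF^*$, where $F^*=N\cap A=\{a\in A:a^2\in Z(G)\}$. The centralizer of $\fa$ in $\fg$ is $\fl$, and $G_s$ is a Levi subgroup for $s\in\fa$. The form on $\fg$ can be chosen $\theta$-invariant.
\item The quotient $\fc=\fa\git W$ is an affine space, $\chi^{-1}(0)$ is the nilpotent cone, and $\chi(v)$ depends only on the semisimple part of $v$. If $x\in\fa$ and $G_x=L$, the fiber through $x$ is $Kx$. For $v\in\fp$ we have $\dim G_v\geq\dim L$, with equality exactly when $v$ is regular.
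\item The map $\fp^\reg\to\fc$ is smooth and has a section, and $N$ is transitive on its fibers. The centralizers in $N$ form a smooth group scheme over $\fp^\reg$. The regular $H$-orbits are the points of a scheme $\fp^\reg\rquot H$, \'etale over $\fc$.
\item There is a cocharacter $\omega$ of $A$ with $\langle\alpha,\omega\rangle=2$ for all $\alpha\in\Delta$, and an element $e\in\fg_\Delta$ with $\dim G_e=\dim L$.
\end{enumerate}
\end{prop}

For (a) and (b) see \cite{Ric,Levy}, and for (c) see \cite[\S3]{HM}. Part (d) follows from \cite[Lemma 5.11]{Levy}, by which a cocharacter associated to a regular nilpotent element of $\fp$ is $G$-conjugate to $\omega$. By dimension, $Pe$ is open in $\fu$, so $Le$ is open in $\fg_\Delta$. By (a), $H$ is normal in $N$ and $N/H=F^*/(A\cap H)$.

\subsection{Spherical Varieties}\label{sec:sph-bg}
For spherical varieties we take $k=\C$, identify $\fg$ with $\fg^*$, and reuse the letters $P,L,U,\fa,W$. Let $X$ be smooth, affine and spherical. By Luna's slice theorem \cite{Lu73}, $X=G\times^HV$ for a reductive subgroup $H$ and an $H$-module $V$. Thus
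\[
M:=T^*X=G\times^H\bV,\qquad \bV=\fh^\perp\oplus V\oplus V^* .
\]
Let $\mu\colon M\to\fg$ be the moment map, and $M^\reg$ the union of the orbits of maximal dimension.

Fix a Borel subgroup $B$, with simple roots $\Delta_G$. It has finitely many orbits on $X$. Let $\Lambda$ be the lattice of weights of the $B$-semi-invariant rational functions $f_\lambda$. Put $\fa=\Lambda\otimes\C\subset\fg$, $r=\dim\fa$ and $\bA=\Hom(\Lambda,\Gm)$. Define $d\log f_\xi$ for $\xi\in\fa$ by linearity. We use the following results of Knop \cite{Kn90,Kn94}.

The stabilizer of the open $B$-orbit $X^\circ$ is a parabolic $P=LU$ with $L=C_G(\fa)$, and $X^\circ\simeq U\times\bA$, where $\bA=L/L_0$. The $G$-translates of the covectors $d\log f_\xi(y)$, for $y\in X^\circ$ and $\xi\in\fa$, are dense in $M$. The quotient map of $M$ is $\psi\colon M\to\fc=\fa/W$, where $W\subset N_G(\fa)/L$ is a reflection group preserving $\Lambda$. With a suitable sign for $\mu$,
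\begin{equation}\label{eq:dlog}
\mu(d\log f_\xi(y))\in\xi+\fu,\qquad \psi(d\log f_\xi(y))=\pi(\xi).
\end{equation}
The simple roots of $W$, taken primitive in $\Lambda$, are the spherical roots $\Sigma$. We call $X$ \emph{tempered} if $P=B$. We write $\Delta_L$ for the simple roots of $L$.

A $B$-stable prime divisor $D$ gives a linear form $\rho_D(\lambda)=\mathrm{ord}_Df_\lambda$. The cone spanned by the highest weights of $\C[X]$ is $\cC=\{x\in\Lambda\otimes\R:\rho_D(x)\geq0\text{ for all }D\}$. We recall Luna's relations \cite{Lu01,BL}. A root $\alpha\in\Delta_G\setminus\Delta_L$ moves one or two such divisors.
\begin{itemize}
\item If $\alpha\notin\Sigma$, it moves one divisor $D$, and $\rho_D$ is a positive multiple of $\alpha^\vee|_\Lambda$.
\item If $\alpha\in\Sigma$, it moves two divisors $D^\pm$, and $\rho_{D^+}+\rho_{D^-}=\alpha^\vee|_\Lambda$. These are the \emph{colors of type $T$}. They are moved only by roots in $\Sigma$.
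\item If $\alpha,\beta\in\Delta_G$ are orthogonal and $\alpha+\beta\in\Sigma\cup2\Sigma$, then $\alpha^\vee=\beta^\vee$ on $\Lambda$.
\end{itemize}

\subsection{The Combinatorial Data}\label{sec:data}
Passing to a finite cover, we may assume $\mathrm{Pic}\,G=0$. Choose a torus $T'$ and a homomorphism $H\to T'$ such that every character of $H$ extends to $G'=G\times T'$. Then $X'=G'\times^HV$ is a factorial spherical $G'$-variety and a $T'$-torsor over $X$. It has the same $W$, $\Sigma$, $\fl_0$, $\fu$ and $B$-stable divisors as $X$. Moreover $\fa$ is the kernel of $\fa'\to(\Lie T')^*$, and $\Lambda=\Lambda'\cap\fa$. If $X$ is factorial we can take $X'=X$.

\begin{defn}\label{def:data}
\begin{enumerate}[(a)]
\item Call $D$ \emph{toric} if it is $G$-stable or a color of type $T$. Let $\Theta\subset\Hom(\Lambda',\Z)$ be the set of all $\pm w\rho_D$, with $w\in W$ and $D$ a toric divisor of $X'$. Let $i_v$ be the inclusion of $v^\perp=\{x\in\fa:v(x)=0\}$. Define an \'etale sheaf of sets on $\fc$ by
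\[
\Pol=\Big(\pi_*\prod_{\{\pm v\}\subset\Theta}i_{v*}\{\pm v\}\Big)^W .
\]
We identify \'etale sheaves with algebraic spaces \'etale over $\fc$.
\item A root $\alpha\in\Delta_G$ has \emph{type $N$} if $2\alpha\in\Sigma$. Let $\cE$ be the group of sets $E$ of such roots with $\alpha_E\in\Lambda$. Define $Z_E$, $\Gamma$ and $\fc_\cE$ as in the introduction.
\item Call $x\in\fa$ \emph{unramified} if, for general $n\in\fu$, some maximal minor of
\begin{equation}\label{eq:matrix}
\ad(\xi+n)\colon\fl_0\oplus\fu\to\fu ,
\end{equation}
as a polynomial in $\xi\in\fa$, vanishes at $x$ to order at most the number of reflections in $W_x$. By Proposition \ref{prop:criterion}, these points form the preimage of an open set $\fc^\natural\subset\fc$.
\end{enumerate}
\end{defn}

As an $H$-module, $\bV'$ is the sum of $\bV$ and the trivial module $(\Lie T')^*$. So the regular orbits and centralizers of $X$ are obtained from those of $X'$ by restriction to $\fc\subset\fc'$. The same holds for $\Pol$ and $\fc_\cE$ by definition, and for $\fc^\natural$ by Remark \ref{rem:restrict}. \emph{In the proofs of Sections \ref{sec:levi}--\ref{sec:main} we therefore assume that $X$ is factorial.} Then each $D$ is the divisor of some $f_\lambda$. Hence the $\rho_D$ are part of a basis of $\Hom(\Lambda,\Z)$, and each defines a facet of $\cC$.

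\section{The Regular Quotient for Symmetric Pairs}

We use the notation of Section \ref{sec:sym-bg}. The abelian group $F^*$ is transitive on the regular $H$-orbits over $c\in\fc$. We compute their common stabilizer $F^*_c$ by bounding it from both sides.

Write $c=\chi(s)$ with $s\in\fa$. The set of restricted roots vanishing at $s$ contains every restricted root in its rational span. Indeed, if a root $\beta$ of $G$ restricts into that span, then $\beta-\theta\beta$ lies in the root lattice of the Levi subgroup $G_s$, so $2d\beta(s)=0$. After conjugating by $W$, we may thus assume that $G_s$ has simple restricted roots $I\subset\Delta$.

\subsection{Jacobi Elements}

\begin{lem}\label{lem:jacobi}
If $a\in F^*$ and $\alpha(a)=1$ for all $\alpha\in I\cap\Delta_1$, then $a\in F^*_c$.
\end{lem}

\begin{proof}
Take $\omega$ and $e\in\fg_I=\bigoplus_{\alpha\in I}\fg_\alpha$ from Proposition \ref{prop:facts}(d), applied to $G_s$. For $x\in\fa$ put $y_x=x+e-\theta e\in\fp\cap\fg_s$. Since $t^2\omega(t)^{-1}y_x\to e$ as $t\to0$, we have $\dim(G_s)_{y_x}\leq\dim L$.

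Let $f_i$ be homogeneous generators of the invariants on $\fp\cap\fg_s$. The top degree parts of the polynomials $x\mapsto f_i(y_x)$ are the $f_i|_\fa$, whose only common zero is $0$. So $x\mapsto(f_i(y_x))_i$ is a finite map of affine spaces of the same dimension, and is surjective. Choose $x$ with $y_x$ nilpotent. Then $v=s+y_x$ is regular and lies over $c$.

The quadratic forms $q_\alpha(z)=\langle z,\theta z\rangle$ on $\fg_\alpha$ are nondegenerate, invariant under $L_K$, and scaled by $A$ through $2\alpha$. None vanishes at $e$, because $Le$ is open. Let $Y\subset\fg_I$ be the product of the affine quadrics $q_\alpha=q_\alpha(e)$. The open subset $Le\cap Y$ of $Y$ is a finite union of $A$-translates of $L_Ke$. These orbits have equal dimension, so each is open in $Y$.

The quadrics with $\dim\fg_\alpha\geq2$ are irreducible. By the hypothesis on $a$, the points $e$ and $ae$ therefore lie on the same irreducible component of $Y$. Hence $ae=le$ for some $l\in L_K$. The element $l^{-1}a$ fixes $\fa$ and $e$. It is $\theta$-fixed modulo $Z(G)$, so it also fixes $\theta e$. Thus $av=lv\in Hv$.
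\end{proof}

\subsection{Sign Characters}
For $E\in\cE$, let $\epsilon_E\colon N\to\{\pm1\}$ be the character which is trivial on $H$ and equals $\alpha_E$ on $F^*$.

\begin{lem}\label{lem:sign}
If $v\in\fp^\reg$ and $\chi(v)\in Z_E$, then $\epsilon_E$ is trivial on $N_v$.
\end{lem}

\begin{proof}
Each $\alpha\in\Delta_1$ extends to a character of $P$, by the action of $L$ on the line $\fg_\alpha$. This character is trivial on the connected group $L_K$, which preserves $q_\alpha$. Hence $\alpha_E=\epsilon_E$ on $N\cap L=L_KF^*$.

Write $\chi(v)=\chi(x_0)$, where all $\alpha\in E$ vanish at $x_0\in\fa$. Let $n\in N_v$. Choose $x\in\fa(k[[t]])$ with $x(0)=x_0$ and generic centralizer $L$. By Proposition \ref{prop:facts}(c), we can lift $v$ to $\tilde v\in\fp^\reg(k[[t]])$ over $\chi(x)$, and $n$ to $\tilde n\in N(k[[t]])$ fixing $\tilde v$. After a finite extension of $k((t))$, we have $\tilde v=hx$ with $h\in K(k((t)))$. As $G/P$ is proper, $h=gp$ with $g\in G(k[[t]])$ and $p\in P(k((t)))$.

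Now $h^{-1}\tilde nh$ lies in $N\cap L$. So $n'=g^{-1}\tilde ng=p(h^{-1}\tilde nh)p^{-1}$ lies in $P(k[[t]])$, and
\[
\alpha_E(n')=\alpha_E(h^{-1}\tilde nh)=\epsilon_E(h^{-1}\tilde nh)=\epsilon_E(n).
\]
Similarly $g^{-1}\tilde v=px\in x+\fu$. Setting $t=0$ gives $y\in x_0+\fu$, fixed by $n'(0)$, with $\dim G_y=\dim L$. By dimension, $Py$ is open in $x_0+\fu$.

For $\alpha\in E$, the $\fg_\alpha$-coordinate on $x_0+\fu$ is scaled by $P$ through $\alpha$, since $\alpha$ is simple and vanishes at $x_0$. So this coordinate is nonzero at $y$, and $\alpha(n'(0))=1$. Hence $\epsilon_E(n)=1$.
\end{proof}

\begin{thm}\label{thm:sym}
A section of $\fp^\reg\to\fc$ determines a $\Gm$-equivariant isomorphism $\fc_\cE\simeq\fp^\reg\rquot H$ over $\fc$. For $c$ and $I$ as above, the fiber over $c$ is dual to the group
\[
\cE_c=\{E\in\cE:c\in Z_E\}=\{E\in\cE:E\subset I\}.
\]
\end{thm}

\begin{proof}
The simple roots give a surjection $F^*\to\{\pm1\}^\Delta$. The group $F^*_c$ contains $A\cap H$. So by Lemma \ref{lem:jacobi}, $F^*/F^*_c$ is an elementary $2$-group, each of whose characters is $\alpha_E$ for a unique $E\in\cE$, and this $E$ lies in $I$. If $E\subset I$, then $c\in Z_E$. If $E\in\cE$ and $c\in Z_E$, then $\alpha_E$ is trivial on $F^*_c=F^*\cap HN_v$ by Lemma \ref{lem:sign}. Thus the two descriptions of $\cE_c$ agree, and $F^*/F^*_c=\Hom(\cE_c,\pm1)$.

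Lift each $\gamma\in\Gamma$ to $F^*$ and translate the given section by the lift. We obtain sections of the \'etale map $\fp^\reg\rquot H\to\fc$. They are open immersions, they cover, and two of them agree exactly over the set \eqref{eq:glue}. Equivariance holds because an action of a connected group lifts in at most one way along an \'etale map.
\end{proof}

\subsection{Examples}
Let $G$ be simple and $H=K$. Then $E\in\cE$ means that $\alpha_E$ is trivial on $K\cap L$, which is insensitive to isogeny. For simply connected $G$ we have $K\cap A=A[2]$, and $X_*(A)$ is the restricted coroot lattice. So the condition is that $\alpha_E$ pairs evenly with all restricted coroots. In Bourbaki's numbering, the pairs with $\cE\neq0$ are as follows, up to isogeny. In each case $Z_E$ has codimension $\#E$.

\begin{center}\small
\begin{tabular}{|l|c|l|}
\hline
$(G,K)$ & Roots & Nonempty $E\in\cE$\\ \hline
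$(\SL_{2n},\SO_{2n})$ & $A_{2n-1}$ & all odd nodes\\
$(\SO_{p+q},\SO_p\times\SO_q)$, $p<q$, with $p$ even or $q=p+1$ & $B_p$ & all odd nodes\\
$(\Sp_{2n},\GL_n)$, $(\SL_{2n},S(\GL_n\times\GL_n))$, $(\SO_{4n},\GL_{2n})$ & $C_n$ & $\{n\}$\\
$(E_7,E_6\cdot\Gm)$ & $C_3$ & $\{3\}$\\
$(\SO_{2n},\SO_n\times\SO_n)$, $n$ odd & $D_n$ & $\{n-1,n\}$\\
$(\SO_{2n},\SO_n\times\SO_n)$, $n$ even & $D_n$ & $\{n-1,n\}$, $\{1,3,\dots,n-3,n-1\}$,\\
 & & $\{1,3,\dots,n-3,n\}$\\
$(E_7,A_7)$ & $E_7$ & $\{2,5,7\}$\\ \hline
\end{tabular}
\end{center}

For $D_n$ with $n$ even, the three sets $E$ correspond to the three ways of dividing the four sheets into pairs. Over a point of exactly one $Z_E$, the sheets are glued in those pairs. Any two of the $Z_E$ meet in the same locus, of codimension $n/2+1$, and there all four sheets are distinct.

\section{Reduction to Levi Subgroups}\label{sec:levi}

We turn to a factorial smooth affine spherical variety $X$. In this section we describe the fibers of $\psi$ away from codimension two, and deduce that regular centralizers are smooth.

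\begin{lem}\label{lem:dominant}
Every irreducible component $Y$ of a fiber of $\psi$ has dimension $\dim M-r$, so $\psi$ is flat. For general $m\in Y$ we have $\dim G_{\mu(m)}=\dim L$.
\end{lem}

\begin{proof}
Let $Y$ lie over $\pi(x)$. By \eqref{eq:dlog} and density, the elements of $\mu(Y)$ lie in $\overline{G\fa}$ and have semisimple part conjugate to $x$. So $\mu(Y)$ has a dense orbit $\cO$, and $\dim\cO\leq2\dim U$.

Let $\fn$ be the nilradical of $\Lie B$. Over each $B$-orbit of $X$, the set $\mu^{-1}(x+\fn)$ is empty or a torsor under the conormal bundle. Hence it has dimension at most $\dim X$. The intersection $\cO\cap(x+\fn)$ is nonempty of dimension $\frac12\dim\cO$ \cite[Theorem 3.3.7]{CG}. So the fibers of $\mu$ over $\cO$ have dimension at most $\dim X-\frac12\dim\cO$, and
\[
\dim M-r\leq\dim Y\leq\dim X+\tfrac12\dim\cO\leq\dim X+\dim U=\dim M-r.\qedhere
\]
\end{proof}

\subsection{Slice Representations}
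Let $F$ be a face of $\cC$, with relative interior $F^\circ$. The Levi subgroup $L_F=G_x$ is the same for all $x\in F^\circ$. Let $L_FU_F$ be the corresponding standard parabolic, and let $X_F$ be the complement of the divisors $D$ with $\rho_D|_F\neq0$. The local structure theorem \cite[Theorem 2.3]{Kn94} gives
\[
X_F\simeq U_F\times Y_F,\qquad Y_F=L_F\times^{H_F}V_F .
\]
Here $Y_F$ is a smooth affine spherical $L_F$-variety with weight lattice $\Lambda$, whose Borel-stable divisors are the remaining $D$. If $L_F=L$, it is a toric variety for $\bA$. The $H_F$-module $\bV_F=(\fl_F/\fh_F)^*\oplus V_F\oplus V_F^*$ is orthogonal and has a quotient of dimension $r$, and
\begin{equation}\label{eq:dim}
\dim\bV_F=r+\tfrac12\dim(L_F/L)+\dim V_F .
\end{equation}
So it is a trivial module exactly when $Y_F=\bA$, that is, when $F=\cC$.

\begin{prop}\label{prop:slice}
\begin{enumerate}[(a)]
\item For $x\in F^\circ$, the slice representation at the closed orbit over $\pi(x)$ is $(H_F,\bV_F)$. If $L_F=L$, then $M\times_\fc\fa\simeq G\times^LT^*Y_F$ over a Zariski neighborhood of $x$, compatibly with moment maps.
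\item Outside $\bigcup_D\pi(\rho_D^\perp)$ the slice representation is trivial. There $\psi$ is smooth and its fibers are single orbits.
\end{enumerate}
\end{prop}

\begin{proof}
Choose maximal compact subgroups $H_c\subset G_c$ and an $H_c$-invariant Hermitian norm on $V$. Let $\bV_\R\subset\bV$ consist of the triples $(\zeta,v,\langle\cdot,v\rangle)$ with $\zeta$ purely imaginary on $\fg_c$. This is an $H_c$-stable real form. Its points have closed $H$-orbits, and their stabilizers and slice representations are the complexifications of the real ones \cite[\S5]{Sch}.

(a) Write $x=\sum t_i\lambda_i$ with $t_i>0$ and $\lambda_i\in F\cap\Lambda$, and put $|f_x|=\prod|f_{\lambda_i}|^{t_i}$. The function $|f_x|^2e^{-\|v\|^2}$ attains a positive maximum on the Zariski dense subset $G_c\times^{H_c}V$ of $X$, at some $y\in X_F$. The critical point equation says that $m=d\log f_x(y)$ lies in $G_c\times^{H_c}\bV_\R$. So $Gm$ is closed, and $\psi(m)=\pi(x)$ by \eqref{eq:dlog} and continuity. In particular $\pi(\cC)\subset\psi(\bV_\R)$.

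Let $\fl_F^\circ$ be the set of elements of $\fl_F$ acting invertibly on $\fg/\fl_F$, and put $\Omega=\mu^{-1}(\fl_F^\circ)\cap T^*X_F$. Since $G\times^{L_F}\fl_F^\circ\to\fg$ is \'etale, so is $G\times^{L_F}\Omega\to M$. The covectors on $X_F$ that kill $\fu_F$ form $U_F\times T^*Y_F$, and $U_F\times\fl_F^\circ\simeq\fl_F^\circ+\fu_F$. This identifies $\Omega$ with the preimage of $\fl_F^\circ$ in $T^*Y_F$.

Moving $m$ by $U_F$, we may assume $m\in\Omega$. Then $\mu(m)=x$, so $G_m\subset L_F$, and $L_Fm=Gm\cap\mu^{-1}(x)$ is closed. Thus $M$ and $T^*Y_F$ have the same slice representation at $m$. The form $d\log f_x$ is regular and $L_F$-invariant on $Y_F$. Translation by it carries $m$ to the zero section, necessarily over the closed orbit of $Y_F$. There the slice is $\bV_F$. The second assertion is Luna's fundamental lemma \cite{Lu73} for $G\times^L\Omega\to M$.

(b) Let $O\subset\psi(\bV_\R)$ be the set of points with trivial slice representation. By the principal orbit theorem for $H_c$, it is connected and dense in $\psi(\bV_\R)$. By (a), $\pi(\cC^\circ)=\pi(\cC)\cap O$, which is closed in $O$. Real generators of $\C[\bV]^H$ place $\psi(\bV_\R)$ in $\R^r$. The map $\pi$ is injective on $\cC$, which consists of dominant weights. So $\pi(\cC^\circ)$ is open in $\R^r$ by invariance of domain. Hence $O=\pi(\cC^\circ)$ and $\psi(\bV_\R)=\pi(\cC)$.

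Each Luna stratum of $\fc$ is open and dense in $\psi(\bV^R)$ for a reductive subgroup $R$, which we may take to be the complexification of a subgroup of $H_c$. Then $\bV^R\cap\bV_\R$ is a real form of $\bV^R$. So every stratum meets $\pi(\cC)$ in a Zariski dense subset. By (a), the strata with nontrivial slice lie in the Zariski closure of $\pi(\partial\cC)$.
\end{proof}

\begin{prop}\label{prop:codim1}
There is an open set $\fc^1\subset\fc$, with complement of codimension at least two, over which the fibers of $\psi$ are reduced and have the following form. Away from the divisors $\pi(v^\perp)$, $v\in\Theta$, they are irreducible. Over $\pi(\xi)$ with $\xi\in v^\perp$ they have two components, each containing a regular orbit. These two orbits are labelled by $\pm v$, in a $W$-equivariant and locally constant way.
\end{prop}

\begin{proof}
By Proposition \ref{prop:slice}, it suffices to treat general points of $\pi(\rho_D^\perp)$. Let $F$ be the facet defined by $D$. The stratum containing $\pi(F^\circ)$ is dense in this divisor. So $\bV_F=\C^{r-1}\oplus\bV_1$, where $\bV_1$ is orthogonal, has no fixed vectors, and has a quotient of dimension one. The invariants of $\bV_1$ are therefore generated by its quadratic form $q$, and the fiber is $G\times^{H_F}\{q=0\}$. By \eqref{eq:dim}, $\dim\bV_1\geq2$. So the fiber is reduced, and it is irreducible if $\dim\bV_1\geq3$.

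By Luna's relations and the independence of the $\rho_D$, we have $L_F=L$ if and only if $D$ is toric. Suppose that $D$ is not toric and $\dim\bV_1=2$. Then $V_F=0$ and $L_F/(P\cap L_F)=\mathbb P^1$. The image of $H_F$ in $\PGL_2$ is reductive, and has on $\mathbb P^1$ one open orbit and exactly one finite orbit, since $Y_F$ has one Borel-stable divisor. So it is the normalizer of a torus. It exchanges the two isotropic lines in $\bV_1$, and the fiber is irreducible.

If $D$ is toric, then $Y_F=\mathbb A^1\times\Gm^{r-1}$. For general $\xi\in\rho_D^\perp$, Proposition \ref{prop:slice}(a) gives
\[
\mu^{-1}(\xi)\cap\psi^{-1}(\pi(\xi))\simeq\{z_1z_2=0\}\times\Gm^{r-1}.
\]
The cocharacter $\rho_D$ of $\bA$ scales $z_1,z_2$ with opposite weights $\pm1$ and fixes the second factor. There are two open $\bA$-orbits, and they give the two regular $G$-orbits. We label the orbit of such a point $m$ by the unique $v\in\{\pm\rho_D\}$ for which $\lim_{t\to0}v(t)m$ exists. This rule is intrinsic, so it is compatible with $W$.
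\end{proof}

\subsection{Application to Smoothness}

\begin{prop}\label{prop:smooth}
The map $\psi$ and the centralizer group scheme are smooth on $M^\reg$. The stack $[M^\reg/G]$ is a gerbe over an algebraic space $\cR_X$, \'etale over $\fc$. This space represents the sheaf of local sections of $M^\reg\to\fc$ modulo $G$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:dominant} and Propositions \ref{prop:slice} and \ref{prop:codim1}, the critical locus of $\psi$ has codimension at least two. Regular orbits have codimension $r$. Let $T\subset M^\reg$ be a smooth subvariety of dimension $r$, transverse to the orbits, through a given regular point. Under the smooth map $G\times T\to M$, the critical locus pulls back to the zero locus of $\det d(\psi|_T)$. That locus is empty or of codimension at most one, so it is empty.

Regular orbits are therefore open in smooth fibers, and $G\times M^\reg\to M^\reg\times_\fc M^\reg$ is smooth. Restricting to the diagonal shows that the centralizers are smooth. The image is an open equivalence relation, and its quotient is $\cR_X$.
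\end{proof}

\section{Galois Description of Centralizers on the Moment Image}

\subsection{The Sheet}
Let $S$ be the locus $\dim G_y=\dim L$ in the closure of $\{(y,\xi):\xi\in\fa,\ y\in G\xi\}\subset\fg\times\fa$. Let $\wt S$ be its preimage under the proper map $G\times^P(\fa+\fu)\to\fg\times\fa$.

An element $y\in\xi+\fu$ with $\dim G_y=\dim L$ has an open $P$-orbit in $\xi+\fu$. Such elements exist, by Richardson's dense orbit theorem for $G_\xi$. So $\wt S\to\fa$ is smooth, and each fiber is one orbit $G/P_y$. The map $\wt S\to S$ is proper and quasi-finite, and it is bijective where $G_\xi=L$. Hence $\wt S$ is the normalization of $S$. Two consequences follow. First, $\wt S$ does not depend on the choice of a parabolic with Levi factor $L$. Second, the action of $W$ on the factor $\fa$ lifts to $\wt S$ and commutes with $G$.

The stabilizers form a smooth group scheme $\wt I$ over $\wt S$. The maps $P_y\to L/[L,L]$ define a homomorphism $\tau\colon\wt I\to L/[L,L]$. At a general point $(g\xi,\xi)$ it is $glg^{-1}\mapsto l$. By density, $\tau$ is $W$-equivariant and independent of the parabolic.

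Fix $c=\pi(x)$. Let $\cU$ and $\wt\cU$ be the henselizations of $\fc$ at $c$ and of $\fa$ at $x$, so that $\cU=\wt\cU/W_x$. We spread objects over $\cU$ out to \'etale neighborhoods when needed. We use the following form of Hensel's lemma: \emph{on a smooth $W_x$-equivariant $\wt\cU$-scheme, every fixed point over $x$ lies on an equivariant section.} To see this, lift the relative cotangent space equivariantly to functions, and take their zero locus.

\begin{defn}
A \emph{Kostant map} at $c$ is a morphism $\kappa\colon\cU\to\fg$ such that $\xi\mapsto(\kappa(\pi(\xi)),\xi)$ maps $\wt\cU$ to $S$.
\end{defn}

By normality, $\kappa$ lifts uniquely to a $W_x$-equivariant section $\wt\kappa\colon\wt\cU\to\wt S$. Conversely, every such section descends to a Kostant map. If $s\colon\cU\to M$ is a section of $\psi$ and $\dim G_{\mu(s(c))}=\dim L$, then $\mu\circ s$ is a Kostant map, by \eqref{eq:dlog}.

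\begin{lem}\label{lem:kostant}
The group $W_x$ acts trivially on the fiber $\wt S_x$. Kostant maps exist at every $c$, and any two are conjugate under $G(\cU)$.
\end{lem}

\begin{proof}
Let $w\in W$ be a reflection and $x'$ a general point of its wall. The fiber of $\psi$ over $\pi(x')$ is reduced, so there is a section of $\psi$ through a general point of it. By Lemma \ref{lem:dominant} this gives a Kostant map at $\pi(x')$. So $w$ has a fixed point in the orbit $\wt S_{x'}$, and hence fixes it pointwise. By density, $w$ fixes the whole preimage of its wall. Since $W_x$ is generated by reflections, the first claim follows.

Hensel's lemma for $\wt S$ now gives existence. The transporter from $\wt\kappa$ to $\wt\kappa'$ is a smooth $W_x$-stable subscheme of $G\times\wt\cU$, surjective over $\wt\cU$, where $W_x$ acts trivially on $G$. An equivariant section of it is the required element of $G(\cU)$.
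\end{proof}

\subsection{The Group Scheme $J_X$}
For a Kostant map $\kappa$, consider the smooth affine group schemes
\[
\cG=\big(\Res^{\wt\cU}_\cU\wt\kappa^*\wt I\big)^{W_x},\qquad J_A=\big(\Res^\fa_\fc(\bA\times\fa)\big)^W .
\]
On schemes \'etale over $\cU$, the sections of $\cG$ are the maps to $G$ that centralize $\kappa$. Composing $\tau$ with $L/[L,L]\to\bA$ gives $\tau\colon\cG\to J_A|_\cU$. The fiber of $J_A$ at $c$ is an extension of $\bA^{W_x}$ by a vector group. By Hensel's lemma, the fiber of $\cG$ maps onto the stabilizer of $\wt\kappa(x)$.

\begin{prop}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}[(i)]
\item $x$ is unramified;
\item $\tau\colon\cG\to J_A|_\cU$ is smooth;
\item $d\kappa\colon T_c\fc\to\fg/[\fg,\kappa(c)]$ is injective.
\end{enumerate}
If $X$ is tempered, they say that $\fc\to\fg\git G$ is unramified at $c$. A section $s\colon\cU\to M$ of $\psi$ lies in $M^\reg$ if and only if these conditions hold and $\mu\circ s$ is a Kostant map.
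\end{prop}

\begin{proof}
We have $\Lie\cG=\ker\ad\kappa$. Also $\Lie J_A=(\pi_*\Omega^1_\fa)^W=\Omega^1_\fc$, by Solomon's theorem on invariant forms. The map $d\tau$ is $z\mapsto\langle z,d\kappa\rangle$, as one checks at general points by writing $\kappa=g\xi$. So (ii) and (iii) are equivalent.

Let $x+n$ lie in the open $P$-orbit of $x+\fu$, and put $y=\xi+n$. The section $\xi\mapsto[1,y]$ of $\wt S$ is $G(\wt\cU)$-conjugate to $\wt\kappa$. Thus $d\pi^*\circ\pi^*d\tau$ is identified with the projection $\Lie P_y\to\Lie\bA=\Lie P/(\fl_0+\fu)$. Its cokernel is $\Lie P/(\Lie P_y+\fl_0+\fu)$. This is also the cokernel of \eqref{eq:matrix}, because $\ad y\colon\Lie P\to\fu$ is surjective with kernel $\Lie P_y$. Comparing Fitting ideals gives, on $\wt\cU$,
\begin{equation}\label{eq:fitting}
\big(\text{maximal minors of \eqref{eq:matrix}}\big)=j\cdot\pi^*\big(\text{maximal minors of }d\tau\big),
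\end{equation}
where $j$ is the Jacobian of $\pi$. The order of $j$ at $x$ is the number of reflections in $W_x$. So (i) and (ii) are equivalent. If $X$ is tempered, $\kappa(c)$ is regular in $\fg$, and $\fg/[\fg,\kappa(c)]$ is the tangent space of $\fg\git G$.

Now put $m=s(c)$, and recall that $\ker d\mu=(\fg m)^\perp$. Generic orbits are coisotropic, by Proposition \ref{prop:slice}(a) with $F=\cC$. By continuity, so are all regular orbits. If $m$ is regular, then $\dim G\mu(m)=\dim Gm-r=\dim G/L$, so $\kappa=\mu\circ s$ is a Kostant map. Moreover $d\mu^{-1}([\fg,\mu(m)])=\fg m+\ker d\mu=\fg m\subset\ker d\psi$, which gives (iii).

Conversely, let $\kappa=\mu\circ s$ be a Kostant map satisfying (iii). For $z\in\fg_{\mu(m)}$ and $t\in T_c\fc$, the symplectic pairing of $zm$ with $ds(t)$ is $\pm\langle z,d\kappa(t)\rangle$. This pairing has rank $r$. Hence $\dim Gm\geq\dim G/L+r=\dim M-r$, and $m$ is regular.
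\end{proof}

\begin{rem}\label{rem:restrict}
In the situation of Section \ref{sec:data}, the minors and the Jacobian for $X'$ restrict on $\fa$ to those for $X$. By \eqref{eq:fitting}, a point of $\fa$ is unramified for $X$ if and only if it is unramified for $X'$.
\end{rem}

Over $\fc^\natural$, the images of $\tau$ define an open subgroup scheme $J_X\subset J_A$, independent of $\kappa$ by Lemma \ref{lem:kostant}. We now compute it.

\subsection{Relative Invariants}
Let $Q_x\subset X^*(L)$ be the group of characters trivial on $P_y$, for $y$ in the open orbit of $x+\fu$. Put $Q=Q_0$. By the properties of $\tau$, these groups do not depend on the parabolic, and $Q$ is $W$-stable. Lemma \ref{lem:kostant} at $x=0$ gives
\begin{equation}\label{eq:W}
(1-w)X^*(L)\subset Q\qquad(w\in W).
\end{equation}

The group $Q$ consists of the weights of rational $P$-semi-invariants on $\fu$. Since $P$ has an open orbit, the weights of the irreducible semi-invariant polynomials form a basis of $Q$ \cite[\S4]{SK}. We call them \emph{basic weights}.

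\begin{lem}\label{lem:summand}
For every $x\in\fa$, the group $Q_x$ is a direct summand of $Q$.
\end{lem}

\begin{proof}
We may compute with a parabolic $P$ contained in one with Levi factor $G_x$. Then $P_y$ is the generic stabilizer of $P\cap G_x$ on $\fu\cap\fg_x$, which is a quotient $P$-module of $\fu$. Irreducible semi-invariants on this quotient pull back to irreducible semi-invariants on $\fu$. So $Q_x$ is spanned by some of the basic weights.
\end{proof}

\begin{prop}\label{prop:lattice}
The lattice $Q\cap\Q\Sigma$ has a basis $(\sigma')_{\sigma\in\Sigma}$ such that $\sigma'=\alpha$ if $\sigma=2\alpha$ with $\alpha\in\Delta_G$, and $\sigma'\in\{\sigma,2\sigma\}$ otherwise.
\end{prop}

\begin{proof}
We use the list of spherical roots and their compatibility with $\Delta_L$ \cite{Lu01,BL,Kn14}. Since $\Delta_L\perp\sigma$, no root of $\Delta_L\setminus\supp\sigma$ is adjacent to $\supp\sigma$. So the root spaces of $\fu$ supported in $\supp\sigma$ form a quotient $P$-module $\fu_\sigma$.

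Suppose $\supp\sigma\cap\Delta_L=\emptyset$. Then each root of $\supp\sigma$ is a basic weight, carried by a linear coordinate. By the list, $\sigma$ is $\alpha$, $2\alpha$, $\alpha+\beta$ or $\frac12(\alpha+\beta)$, with $\alpha,\beta$ simple. We put $\sigma'=\alpha$ or $\alpha+\beta$ accordingly.

In the remaining cases we exhibit a semi-invariant quadratic form of rank at least three on $\fu_\sigma$. Its weight $\sigma'$ is then basic, and by the list it equals $\sigma$ or $2\sigma$.
\begin{center}\small
\begin{tabular}{|c|l|l|l|}
\hline
Case & $\supp\sigma$ & $\supp\sigma\setminus\Delta_L$ & $\sigma'$\\ \hline
1 & $A_n$ or $B_n$, $n\geq3$ & $\alpha_1,\alpha_n$ & $\alpha_1+\dots+\alpha_n$\\ \hline
2 & $B_n$, $n\geq2$ & $\alpha_1$ & $2\alpha_1+\dots+2\alpha_n$\\
 & $D_n$, $n\geq3$ & $\alpha_1$ & $2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$\\
 & $B_3$ & $\alpha_3$ & $\alpha_1+2\alpha_2+3\alpha_3$\\
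 & $G_2$ & $\alpha_1$ & $4\alpha_1+2\alpha_2$\\ \hline
3 & $F_4$ & $\alpha_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$\\ \hline
4 & $C_n$, $n\geq3$ & $\alpha_2$, or $\alpha_1,\alpha_2$ & $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$\\ \hline
\end{tabular}
\end{center}
In case 1, take the pairing on $\fu_\sigma/[\fu_\sigma,\fu_\sigma]=\C^{n-1}\oplus(\C^{n-1})^*$. In case 2, the flag variety with cotangent space $\fu_\sigma$ is a quadric of dimension at least three; take its conformal structure. In case 3, take the quadratic form on $\fu_\sigma/[\fu_\sigma,\fu_\sigma]$, the spin module of $\mathrm{Spin}_7$.

In case 4, write $y\in\fu_\sigma$ as a block matrix with blocks of sizes $1,1,2n-4,1,1$. Take $y_{13}y_{34}+\frac12y_{12}y_{24}$, where $y_{12}=0$ if $\alpha_1\in\Delta_L$. This form is $L$-semi-invariant. Its derivative along $z\in\fu_\sigma$ is
\[
(z_{12}y_{23}-y_{12}z_{23})y_{34}+\tfrac12y_{12}(z_{23}y_{34}-y_{23}z_{34}),
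\]
which vanishes because $(z,y)\mapsto z_{23}y_{34}$ is alternating.

Thus the $\sigma'$ are linearly independent, and each is a basic weight or a sum $\alpha+\beta$ of two. Form the graph on $\Delta_G$ whose edges are these sums. Suppose that it has an odd cycle. Then every vertex of the cycle lies in $\Q\Sigma$. The Dynkin diagram is a forest, so some edge of the cycle has $\alpha\perp\beta$. But then $\alpha^\vee-\beta^\vee$ vanishes on $\Q\Sigma$ and not on $\alpha$, a contradiction.

So the graph is bipartite, and the matrix expressing the $\sigma'$ in the basic weights is totally unimodular. Hence the $\sigma'$ span a saturated sublattice of $Q$.
\end{proof}

Let $\hat\sigma$ be the positive generator of $\Lambda\cap\Z\sigma'$. It is $2\sigma'$ if $\sigma\in2\Delta_G$, and $\sigma'$ otherwise. After conjugating $x$, we assume from now on that $W_x$ is generated by the reflections in a subset $I\subset\Sigma$. We view $a\in J_A(\cU)$ as a $W_x$-equivariant map $\wt\cU\to\bA$.

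\begin{cor}\label{cor:JX}
Let $c\in\fc^\natural$ and $a\in J_A(\cU)$.
\begin{enumerate}[(a)]
\item We have $a\in J_X(\cU)$ if and only if $a(x)$ is killed by $\Lambda\cap\sum_{\sigma\in I}\Z\sigma'$.
\item The section $a$ lies in $J_X$ away from codimension two if and only if $\hat\sigma(a(x))=1$ for all $\sigma\in I$.
\end{enumerate}
\end{cor}

\begin{proof}
The fiber of $J_X$ at $c$ is the preimage of the subgroup of $\bA^{W_x}$ killed by $\Lambda\cap Q_x$. This subgroup is open, so $\Lambda\cap Q_x$ spans $\Q I$. By Lemma \ref{lem:summand}, $\Lambda\cap Q_x=\Lambda\cap Q\cap\Q I$. Now Proposition \ref{prop:lattice} gives (a).

Away from the walls $J_X=J_A$, and each wall through $x$ is $W_x$-conjugate to the wall of some $\sigma\in I$. By (a), the condition at general points of that wall is $\hat\sigma(a)=1$. On the wall $\hat\sigma(a)=\hat\sigma(a)^{-1}$, so this function is constant there and can be evaluated at $x$.
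\end{proof}

\section{The Regular Quotient for Spherical Varieties}\label{sec:main}

Call an open subset \emph{big} if its complement has codimension at least two. Since $M$ is affine, a section of $\psi$ over a big open subset of $\cU$ extends to $\cU$. We use this to pass from Proposition \ref{prop:codim1} to all fibers.

\subsection{Torsors in Codimension One}

\begin{lem}\label{lem:torsor}
Let $c\in\fc^\natural$. A $J_X$-torsor $\cT$ over a big open subset $\cU^1\subset\cU$ has a section over some big open subset.
\end{lem}

\begin{proof}
The torsor $\cT$ induces a $J_A$-torsor $\cT_A$. The latter is the sheaf of equivariant sections of a $W_x$-equivariant $\bA$-torsor on the preimage of $\cU^1$ in $\wt\cU$. Since $\wt\cU$ is regular and local, this $\bA$-torsor is trivial. Its equivariant structure is a cocycle $\gamma\colon W_x\to\bA(\wt\cU)$. The kernel of evaluation $\bA(\wt\cU)\to\bA(\C)$ is uniquely divisible, so we may take $\gamma$ to have constant values.

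Let $\sigma\in I$, with reflection $w_\sigma$. Equivariant sections exist \'etale locally at the generic point of its wall. Hence $\gamma(w_\sigma)=b\,w_\sigma(b)^{-1}=\sigma^\vee(\sigma(b))$ for some $b\in\bA$. The map $(\sigma)_{\sigma\in I}\colon\bA\to\Gm^I$ is surjective, so one $b$ serves for all $\sigma\in I$. Thus $\gamma$ is a coboundary, and $\cT_A$ is trivial.

This realizes $\cT$ as an open subscheme of $J_A|_{\cU^1}$, whose geometric fibers are nonempty unions of components. Away from the walls it is all of $J_A$. At the generic point of the wall of $\sigma$, the components of the fiber are those of $\bA^{w_\sigma}$. These are cosets of the torus $\ker\sigma$. For each $\sigma\in I$ choose a coset belonging to $\cT$. By surjectivity again, some $a\in\bA$ lies in all the chosen cosets. Then $a\in\bA^{W_x}$ is a constant section of $J_A$, and it lies in $\cT$ at all points of codimension at most one.
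\end{proof}

\subsection{Explicit Description}

\begin{thm}\label{thm:main}
The space $\cR_X$ lies over $\fc^\natural$. The labels of Proposition \ref{prop:codim1} extend to a map $\ell\colon\cR_X\to\Pol|_{\fc^\natural}$, which is surjective and is a torsor under $\fc_\cE$. The fiber of $\fc_\cE$ at $c$ is dual to the group
\[
\cE_c=\{E\in\cE:c\in Z_E\}=\{E\in\cE:2E\subset I\}.
\]
\end{thm}

Part (3) of Theorem \ref{thm:B} follows by counting stalks: a polarization chooses one member from each pair of opposite $W_x$-orbits in $\Theta_x$.

\begin{proof}
The first claim follows from Propositions \ref{prop:smooth} and \ref{prop:criterion}.

\emph{Step 1: the map $\ell$.} Over $\fc^1\cap\fc^\natural$ the fibers of $\psi$ are reduced, so there is a section through a general point of each component. By Lemma \ref{lem:dominant} and Proposition \ref{prop:criterion}, this section is regular. Proposition \ref{prop:codim1} therefore gives an isomorphism $\cR_X\simeq\Pol$ over $\fc^1\cap\fc^\natural$. A section of $\Pol$ is a locally constant choice of sign on each of the smooth hyperplanes $v^\perp$, so it extends uniquely from a big open set. This defines $\ell$.

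\emph{Step 2: sections over a Kostant map.} Over a dense open subset of $\fa$ we have $M\times_\fc\fa=G\times^LT^*\bA$. There $\bA$ acts freely and commutes with $G$: an element $a$ acts on $m$ as any $g\in G_{\mu(m)}$ with $\tau(g)=a$. Since $\tau$ is $W$-equivariant, this descends to a free action of $J_A$ on $M$ over a dense open subset of $\fc$. We call it the generic action.

Fix $c\in\fc^\natural$ and a Kostant map $\kappa$. Let $\cY$ be the \'etale sheaf on $\cU$ of sections $s$ of $\psi$ with $\mu\circ s=\kappa$. By Proposition \ref{prop:criterion} and Lemma \ref{lem:kostant}, these sections are regular, and $\cY\to\cR_X|_\cU$ is surjective. Two sections have the same image exactly when they are locally conjugate by a map to $G$. Such a map centralizes $\kappa$, so it is a section of $\cG$. Generically $\cG$ acts through $\tau$, and sections are determined by their generic values. Hence
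\begin{equation}\label{eq:Y}
J_X\text{ acts freely on }\cY,\qquad \cY/J_X=\cR_X|_\cU .
\end{equation}

\emph{Step 3: surjectivity.} Let $\cU^1\subset\cU$ be the preimage of $\fc^1$. By Step 1, an element of $\Pol(\cU)$ gives a section of $\cR_X$ over $\cU^1$. By \eqref{eq:Y}, its preimage in $\cY$ is a $J_X$-torsor. Lemma \ref{lem:torsor} gives a section over a big open subset, which extends to $s\colon\cU\to M$. We still have $\mu\circ s=\kappa$, so $s$ is regular at $c$. It has the prescribed label.

\emph{Step 4: the fibers of $\ell$.} Let $\overline J\subset J_A(\cU)$ be the group of sections which lie in $J_X$ over a big open subset. For $a\in\overline J$ and $s\in\cY(\cU)$, the section $as$ is defined on a big open subset. So it extends to an element of $\cY(\cU)$, with the same label as $s$.

Conversely, if $s,s'\in\cY(\cU)$ have the same label, they agree in $\cR_X$ over $\cU^1$. Then $s'=as$ for a unique $a\in J_X(\cU^1)$, and $a$ extends to $\cU$ because $J_A$ is affine. So the fibers of $\ell$ over $c$ are torsors under $\overline J/J_X(\cU)$. By Corollary \ref{cor:JX}, evaluation at $x$ identifies this group with the dual of
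\[
\Big(\Lambda\cap\sum_{\sigma\in I}\Z\sigma'\Big)\Big/\sum_{\sigma\in I}\Z\hat\sigma\;\simeq\;\{E\in\cE:2E\subset I\},\qquad \alpha_E\leftrightarrow E .
\]
To see that every character occurs, let $\bA_1=\bigcap_{\sigma\in\Sigma}\ker\hat\sigma$. By \eqref{eq:W} we have $(1-w_\sigma)\Lambda\subset\Z\hat\sigma$. So $\bA_1\subset\bA^W$, and its elements are constant sections lying in $\overline J$. The characters $\alpha_E$ define a surjection $\bA_1\to\Gamma$.

\emph{Step 5: globalization.} If $2E\subset I$, then $c\in Z_E$. Conversely, let $E\in\cE$ and $c\in Z_E$. For some $w\in W$, the roots in $wE$ vanish at $x$, so $w\alpha_E\in\Q I$. But $w\alpha_E\equiv\alpha_E$ modulo $\sum_{\sigma\in\Sigma}\Z\hat\sigma$. So each $\alpha\in E$ has odd coefficient in $w\alpha_E$ in the basis $(\sigma')$, and $2E\subset I$. This proves the formula for $\cE_c$.

The action of $\bA_1$ in Step 4 is induced by the generic action, which commutes with $G$. It is therefore independent of $\kappa$, and is defined on all of $\cR_X$. Over $c$ it factors through $\Gamma\to\Hom(\cE_c,\pm1)$, and this group is simply transitive on the fibers of $\ell$. As $\fc_\cE$ is the quotient of the constant sheaf $\Gamma$ with exactly these stalks, the theorem follows.
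\end{proof}

\subsection{Examples}\label{sec:examples}
By Step 1, away from codimension two and \'etale locally on $\fc^\natural$, the space $\cR_X$ is the base doubled along the divisor $\bigcup_v\pi(v^\perp)$. This remains true for non-factorial $X$, since $\cR_{X'}\simeq\cR_X\times(\Lie T')^*$. The following examples are tempered and have no roots of type $N$.

\begin{ex}
Let $X=(\GL_n\times\GL_{n+1})/\GL_n$, so that $\GL_n$ acts on $\bV=\mathfrak{gl}_{n+1}$. Here $\fc^\natural=\fc=\fg\git G$. The cone $\cC$ is given by the interlacing inequalities, and $\Theta=\{\pm(a_i-b_j)\}$, where the $b_j$ are the eigenvalues of a matrix and the $a_i$ are those of its corner. If there are $d$ distinct common eigenvalues, we find $2^d$ regular orbits. This count is well known; compare \cite{Col}.
\end{ex}

\begin{ex}
Let $X=\SL_2^3/\SL_2$. Again $\fc^\natural=\fc=\fg\git G$. The cone $\cC$ is given by the triangle inequalities, and $\Theta=\{\frac12(\pm a_1\pm a_2\pm a_3)\}$. Since $-1\in W$, there is no regular nilpotent orbit. For the same reason, $\cR_X$ is generically a connected double cover of the divisor $\pi(v^\perp)$. One can see this directly: $\bV=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and the preimage of the divisor is cut out by the Gram determinant, which is irreducible.

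A scheme that is \'etale and birational over $\fc$ is locally isomorphic to $\fc$, by Zariski's main theorem, and so has trivial residue field extensions. Hence $\cR_X$ is not a scheme. The variety $\PGL_2^3/\PGL_2$ has the same regular quotient. Thus the representability statement of \cite[\S1.2]{HLM} should be read in algebraic spaces, and the gluing statement \'etale locally.
\end{ex}

\begin{ex}
Let $X=\SL_3/\SL_2$. Here $\fa$ is a Cartan subalgebra, $\Sigma=\{\alpha_1+\alpha_2\}$ and $\Theta=\emptyset$. So $\cR_X=\fc^\natural$ is the complement of the divisor $\alpha_1\alpha_2=0$. Indeed $\bV=\C\oplus\C^2\oplus\C^2$, and a point is regular exactly when its two vectors are independent.
\end{ex}

\section{Applications to the Hitchin Fibration}

Let $\cA^\reg$ be the space of sections over $C$ of the regular quotient twisted by $\cL$, and let $\phi\colon\cA^\reg\to\cA$ be the natural map. In \cite[\S5]{HM} this map is shown to be \'etale for symmetric pairs, and it is described explicitly when two sheets are glued away from an irreducible divisor. We can now give all its fibers.

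\begin{cor}
For every symmetric pair, $\cA^\reg$ is a commutative group over $\cA$. For $a\in\cA(k)$, put $\cE_a=\bigcap_{p\in C}\cE_{a(p)}$. Then $\phi^{-1}(a)$ is an elementary abelian $2$-group of order
\[
\#\cE_a\cdot\prod_{p\in C(k)}[\cE_{a(p)}:\cE_a].
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:sym}, $\phi^{-1}(a)$ is the group of sections of $a^*\fc_\cE$. This sheaf is a quotient of the constant sheaf $\Gamma$. Its stalk at $p$ is dual to $\cE_{a(p)}$, which equals $\cE_a$ for almost all $p$. A section is a character of $\cE_a$ together with an extension to each $\cE_{a(p)}$.
\end{proof}

\begin{cor}
Let $X$ be a smooth affine spherical variety over $\C$. Suppose that $a\in\cA(\C)$ meets the dense open set over which $\cR_X\to\fc$ is an isomorphism. Then $\#\phi^{-1}(a)$ is the product over $p\in C$ of the numbers given by Theorem \ref{thm:B}(3) at $a(p)$.
\end{cor}

\begin{proof}
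The sheaf $a^*\cR_X$ is a single point over a dense open subset of $C$. Its set of sections is therefore the product of its stalks.
\end{proof}

\end{document}
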